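\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PV}{\mbox{\normalfont P.V.}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the critical growth of nonlocal catenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cozzi and Valdinoci showed that a stationary set of the fractional $\alpha$-perimeter in~$\R^{n+1}$ whose boundary grows sublinearly is a half-space. We prove that the same holds under linear growth with slope below~$c\sqrt{(1-\alpha)/n}$, where~$c$ is an absolute constant. For~$n\ge2$, this is optimal up to the value of~$c$. We also find the exact critical slope, which is that of the nonlocal Lawson cone, in three cases: in the plane for every~$\alpha$, in every dimension for~$\alpha$ close to~$1$, and for catenoid-type sets with no restriction on~$n$ and~$\alpha$.
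\end{abstract}

\maketitle

\section{Introduction}

\noindent
Nonlocal minimal surfaces were introduced in~\cite{CRS10} as the boundaries of the minimizers of a fractional perimeter. This note concerns the solutions of the corresponding Euler--Lagrange equation, which need not be minimizers.

Let~$n\ge1$, $N:=n+1$, and~$\alpha\in(0,1)$. We write the points of~$\R^N$ as~$X=(x,x_N)$, with~$x\in\R^n$. For a measurable set~$E\subseteq\R^N$, we let~$u_E:=\chi_E-\chi_{E^c}$. The nonlocal mean curvature of~$E$ at~$X\in\partial E$ is
$$
H_\alpha[E](X):=-\PV\int_{\R^N}u_E(Z)K_X(Z)\,dZ,\qquad\text{where } K_X(Z):=|Z-X|^{-N-\alpha}.
$$
As in~\cite{CV20}, we call~$E$ \emph{$\alpha$-stationary} if, for every~$X\in\partial E$ and every set~$F$ with~$X\in\partial F$ and~$C^2$ boundary near~$X$, we have~$H_\alpha[F](X)\ge0$ if~$F\subseteq E$, and~$H_\alpha[F](X)\le0$ if~$F\supseteq E$. No regularity or finiteness of the perimeter is required of~$E$.
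\medskip

We are interested in the $\alpha$-stationary sets such that
\begin{equation}\label{growth}
\varnothing\ne\partial E\subseteq\big\{|x_N|<\varphi(|x|)\big\},
\end{equation}
for some continuous~$\varphi:[0,+\infty)\to(0,+\infty)$, and we set
$$
\gamma:=\limsup_{r\to+\infty}\frac{\varphi(r)}{r}.
$$
Cozzi and Valdinoci~\cite[Theorem~1]{CV20} proved that~$E$ is a half-space when~$\gamma=0$. Their argument leaves room for some small~$\gamma>0$, but the admissible size depends on the unspecified flatness constant of~\cite{CRS10}.

An obstruction comes from the work of D\'avila, del Pino, and Wei. By~\cite[Theorem~3]{DDW18}, there is exactly one~$m_*=m_*(n,\alpha)>0$ for which the cone
$$
\CC_m:=\big\{|x_N|<m|x|\big\}
$$
has zero nonlocal mean curvature away from the origin when~$m=m_*$. This \emph{Lawson cone} is $\alpha$-stationary, since no~$C^2$ set touches it at the vertex, and it satisfies~\eqref{growth} with~$\gamma=m_*$. The best that one can hope for is therefore rigidity whenever~$\gamma<m_*$.
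\medskip

Our first result reaches this bound up to an absolute factor.

\begin{theorem}\label{thmA}
There is an absolute constant~$c>0$ with the following property. Let~$n\ge1$ and~$\alpha\in(0,1)$. If~$E$ is an $\alpha$-stationary set in~$\R^{n+1}$ satisfying~\eqref{growth} with
$$
\gamma<c\,\sqrt{\frac{1-\alpha}{n}},
$$
then~$E$ is a half-space.
\end{theorem}

Indeed, for~$n\ge2$ the ratio between~$m_*$ and~$\sqrt{(1-\alpha)/n}$ lies between two absolute constants (Proposition~\ref{slope}). For~$n=1$ we have~$m_*=1$, by symmetry. Our second result gives the exact threshold.

\begin{theorem}\label{thmB}
For every~$n\ge1$ there is~$\alpha_n\in[0,1)$, with~$\alpha_1=0$, such that the following holds for all~$\alpha\in(\alpha_n,1)$. If~$E$ is an $\alpha$-stationary set in~$\R^{n+1}$ satisfying~\eqref{growth} with
$$
\gamma<m_*(n,\alpha),
$$
then~$E$ is a half-space. The conclusion fails for~$\gamma=m_*(n,\alpha)$.
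\end{theorem}

For sets of catenoid-type, the threshold~$m_*$ is established for all~$n$ and~$\alpha$ in Theorem~\ref{thmcat}. We expect that one can always take~$\alpha_n=0$, but we do not prove this. What is left open is the case of graph-type sets with~$n\ge2$, $\alpha\le\alpha_n$, and~$\gamma$ between the threshold of Theorem~\ref{thmA} and~$m_*$.

If~$\partial E$ is known to be a graph, then any finite slope is allowed, see~\cite{CC19,CFL21}. Beyond graphs, the closest result after~\cite{CV20} that we know of is the half-space theorem of Cozzi and Thompson~\cite{CT26}. It assumes a bound on one side only, but allows no growth and, for~$n\ge2$, needs some regularity of~$\partial E$. It neither contains our theorems nor follows from them. See also~\cite{WW26} for an $\eps$-regularity theory of variationally stationary sets.

The main point of our proofs is to compare~$E$ with a deformed copy of itself. For Theorem~\ref{thmA} we slide~$E$ along a flow of M\"obius maps, in the spirit of the method of moving spheres~\cite{LZ95}. For Theorem~\ref{thmB} we double the variables and use the concave modulus and the reflection coupling of Ishii and Lions~\cite{IL90}, see also~\cite{BCI11,AC13}. That nearby sheets interact like the inverse of their distance as~$\alpha\nearrow1$ was found in~\cite{DDW18}.

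\section{Proof of Theorem~\ref{thmA}}

\noindent
Throughout the paper, we write
$$
\eps:=\sqrt{1-\alpha}.
$$
We start from the dichotomy of~\cite{CV20}. After possibly replacing~$E$ with~$E^c$, assumption~\eqref{growth} implies that either~$E$ is of \emph{catenoid-type},
\begin{equation}\label{cat}
E\subseteq\big\{|x_N|<\varphi(|x|)\big\},
\end{equation}
or it is of \emph{graph-type},
\begin{equation}\label{graph}
\big\{x_N\le-\varphi(|x|)\big\}\subseteq E\subseteq\big\{x_N<\varphi(|x|)\big\}.
\end{equation}
The two cases are the subject of Theorems~\ref{thmcat} and~\ref{thmmob} below. Stationarity will be used through the next standard lemma (compare~\cite[Subsection~2.1]{CT26}), applied to~$E$ and to~$E^c$.

\begin{lemma}\label{touch}
Let~$E$ be $\alpha$-stationary and let~$X\in\partial E$ lie on the boundary of an open ball~$\BB\subseteq E^c$. Then~$H_\alpha[E](X)$ exists, is finite, and is non-positive. Moreover,
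\begin{equation}\label{trunc}
\int_{|Z-X|>\rho}u_EK_X\ge-C\rho^{1-\alpha}\quad\text{for all }\rho\in(0,1),
\end{equation}
with~$C$ depending only on~$n$, $\alpha$, and the radius of~$\BB$.
\end{lemma}

\begin{proof}
Testing with~$F=E\cup(B_\rho(X)\setminus\BB)$ gives~\eqref{trunc}. As~$u_E\le u_{\BB^c}$, the limit as~$\rho\searrow0$ exists in~$[-\infty,+\infty)$ by monotone convergence. By~\eqref{trunc}, it is non-negative.
\end{proof}

\subsection{Catenoid-type $\alpha$-stationary surfaces}

Here the optimal slope is reached in the whole range of the parameters, by a refinement of the touching argument of~\cite{CV20}.

\begin{theorem}\label{thmcat}
Let~$n\ge1$ and~$\alpha\in(0,1)$. No non-empty $\alpha$-stationary set satisfies~\eqref{cat} with~$\gamma<m_*$.
\end{theorem}

To relate this to Theorems~\ref{thmA} and~\ref{thmB}, we need to know the size of~$m_*$.

\begin{proposition}\label{slope}
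Let~$n\ge2$.
\begin{enumerate}
\item[(i)] There are absolute constants~$c,C>0$ such that~$c\eps\le m_*\sqrt n\le C\eps$.
\item[(ii)] For every~$C_\star>0$, we have~$(n-1)m_*^2\le\eps^2-C_\star\eps^4$ provided that~$\eps$ is small enough, depending on~$n$ and~$C_\star$.
\end{enumerate}
\end{proposition}

We let~$P_m:=(e_1,m)$ and~$M(m):=H_\alpha[\CC_m](P_m)$. By~\cite[Section~10]{DDW18}, the function~$M$ is continuous, vanishes only at~$m_*$, and tends to~$+\infty$ as~$m\searrow0$. Hence
\begin{equation}\label{Mpos}
M>0\quad\text{in }(0,m_*).
\end{equation}
We also let~$\omega_n$ be the volume of the unit ball of~$\R^n$. If~$\Pi$ is a half-space at distance~$d$ from~$X$, then
\begin{equation}\label{half}
\int_\Pi K_X=\frac{c_\alpha}{\alpha}\,d^{-\alpha},\qquad c_\alpha:=\int_{\R^n}\frac{dh}{(1+|h|^2)^{\frac{N+\alpha}2}}=\omega_n+O(\eps^2).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{slope}]
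Comparing~$\CC_m$ with its tangent half-space at~$P_m$, we get
$$
\frac{M(m)}2=\int_\Gamma K_{P_m}-\int_DK_{P_m},\qquad\Gamma:=\{x_N<-m|x|\},\quad D:=\{mx_1<x_N<m|x|\}.
$$

We prove~(i). Since~$\CC_1\supseteq\{|x_N|<|x_1|\}$, we have~$M(1)\le0$ and thus~$m_*\le1$. Let~$m=m_*$ and~$b:=m\sqrt n$. Let~$G=(G_1,G_\perp,G_N)$ be a standard Gaussian vector in~$\R\times\R^{n-1}\times\R$. Denote by~$p(\phi)$ and~$q(\phi)$ the probabilities that~$P_m+\phi G/\sqrt n$ lies in~$\Gamma$ and in~$D$, respectively. Writing the kernel as a superposition of Gaussians, the equation~$M(m)=0$ becomes
\begin{equation}\label{pq}
\int_0^\infty\big(p(\phi)-q(\phi)\big)\phi^{-1-\alpha}\,d\phi=0.
\end{equation}
With~$x:=e_1+\phi(G_1,G_\perp)/\sqrt n$, the two events are
$$
G_N<-\frac{b(1+|x|)}\phi\qquad\text{and}\qquad0<G_N-mG_1<\frac{b(|x|-x_1)}\phi.
$$
We have~$\mathbb E|x|\le\sqrt{1+\phi^2}$ and~$\mathbb Ex_1=1$. Also, $|x|-x_1\ge c\phi^2/(1+\phi)$ on the event~$\{|G_1|\le1,\ |G_\perp|^2\ge n/8\}$, whose probability is at least~$c$. It follows that
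$$
c\min\{1,b,b\phi\}\le q(\phi)\le b\min\{1,\phi\},\qquad p(\phi)\ge c\ \text{ if }b\le\min\{1,\phi\}.
$$
Furthermore, by the Gaussian tail bound,
$$
p(\phi)\le e^{-b^2/(2\phi^2)}\,\mathbb E\,e^{-m^2|G_\perp|^2/2}\le e^{-b^2/(2\phi^2)}e^{-b^2/8}.
$$
If~$b$ were large, then~$p<q$ everywhere, against~\eqref{pq}. So~$b\le C$, which is the upper bound for~$\alpha\le1/2$. For~$\alpha\ge1/2$, \eqref{pq} gives~$cb/\eps^2\le Cb^{-\alpha}$, whence~$b^2\le Cb^{1+\alpha}\le C\eps^2$. Conversely, if~$b$ is small, then~$p\ge q$ in~$[1,+\infty)$, and~\eqref{pq} gives~$cb^{-\alpha}\le b/\eps^2$. This yields~$b\ge c\eps$, since~$\eps^{\eps^2}\ge c$.

To prove~(ii), define~$m$ by~$(n-1)m^2=\eps^2-C_\star\eps^4$. The constants may now depend on~$n$ and~$C_\star$. As~$\Gamma\subseteq\{x_N<-mx_1\}$, formula~\eqref{half} gives
$$
\int_\Gamma K_{P_m}\le\omega_n(2m)^{-\alpha}(1+C\eps^2).
$$
Since~$|e_1+h|-1-h_1=\frac12(|h|^2-h_1^2)+O(|h|^3)$, we also have
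$$
\int_DK_{P_m}\ge\frac{m}{(1+m^2)^{\frac{N+\alpha}2}}\int_{|h|<1/2}\frac{|e_1+h|-1-h_1}{|h|^{N+\alpha}}\,dh\ge\frac{(n-1)\omega_nm}{2\eps^2}(1-C\eps^2).
$$
The ratio of the two integrals is thus at most~$(2m)^{\eps^2}(1+C\eps^2)$. This is less than~$1$ for small~$\eps$, because~$\log(2m)\to-\infty$. So~$M(m)<0$, and~$m_*\le m$ by~\eqref{Mpos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcat}]
Suppose that such a set~$E$ exists. It is unbounded, since otherwise it would be contained in, and touched by, a closed ball. Let
$$
\ell:=\limsup_{X\in E,\ |X|\to\infty}\frac{|x_N|}{|x|}\in[0,m_*).
$$
By dilating, rotating, and reflecting~$E$, we find $\alpha$-stationary sets~$E_j$ and numbers~$\delta_j\to0$ such that
$$
E_j\subseteq\big\{|x_N|\le(\ell+\delta_j)|x|+\delta_j\big\}\qquad\text{and}\qquad\operatorname{dist}(P_\ell,E_j)\to0.
$$
Let~$X_j$ maximize~$x_N-\ell|x|-|x-e_1|^2$ in~$\overline{E_j}\cap\{|x-e_1|\le1/2\}$. Then~$X_j\to P_\ell$, and~$E_j$ has an exterior ball at~$X_j$ with radius independent of~$j$. By~\eqref{trunc} and Fatou's lemma,
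$$
\int_{|Z-P_\ell|>\rho}u_{\CC_\ell}K_{P_\ell}\ge-C\rho^{1-\alpha}\quad\text{for all }\rho\in(0,1).
$$
If~$\ell=0$, then~$u_{\CC_\ell}\equiv-1$ and this is absurd. If~$\ell>0$, we get~$M(\ell)\le0$, against~\eqref{Mpos}.
\end{proof}

\subsection{Graph-type $\alpha$-stationary surfaces}

For a set satisfying~\eqref{graph}, we define
$$
f(x):=\max\big\{s:(x,s)\in\overline E\big\},\qquad g(x):=\min\big\{s:(x,s)\in\overline{E^c}\big\}.
$$
Then~$g\le f$, the functions~$f$ and~$-g$ are upper semicontinuous, and the graphs of~$f$ and~$g$ lie in~$\partial E$. We prove a statement that is more flexible than what Theorem~\ref{thmA} requires, as it will serve again in Section~\ref{secB}.

\begin{theorem}\label{thmmob}
There is an absolute constant~$c_0>0$ such that the following holds. Let~$E$ be an $\alpha$-stationary set satisfying~\eqref{graph}. Assume that, for some~$C_0>0$,
\begin{equation}\label{star}
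|x_N-y_N|\le\frac{c_0}{\sqrt N}\big(\eps|Y|+|X-Y|\big)+C_0\quad\text{for all }X,Y\in\partial E.
\end{equation}
Then~$E$ is a half-space.
\end{theorem}

\begin{proof}
In this proof, $c$ and~$C$ denote absolute constants, independent of~$c_0$ as long as this is small. We write~$u:=u_E$. We claim that
\begin{equation}\label{cone}
\text{there are no distinct }X_0\in\overline E,\ Y_0\in\overline{E^c}\text{ with }\Big|\frac{X_0-Y_0}{|X_0-Y_0|}-e_N\Big|\le\frac{c_0}{\sqrt N}.
\end{equation}
This implies that~$f=g$ is globally Lipschitz. By Lemma~\ref{touch}, $f$ is then an entire viscosity solution of the nonlocal minimal graph equation. The subgraph of such a solution locally minimizes the fractional perimeter~\cite[Theorems~1.8 and~1.10]{CL21}, and globally Lipschitz minimizing graphs are affine (see~\cite[Theorem~1.4]{FV19} or~\cite[Theorem~8.1]{CC19}). Hence it suffices to prove~\eqref{cone}. Suppose that it fails.
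\smallskip

\emph{Step 1: sliding.} Move the origin to~$Y_0$, take the direction~$e$ of~$X_0-Y_0$ as the new vertical direction, and shrink~$E$ by a large factor. Set
$$
\nu:=\frac{3c_0}{\sqrt N},\qquad r(Z):=\sqrt{1+|Z|^2},\qquad q(Z):=\frac{z_N}{r(Z)}.
$$
Then~$X_0\in(0,1)e$ and, by~\eqref{star} and~\eqref{graph},
\begin{gather}
\{q<-\nu\}\subseteq E,\qquad\{q>\nu\}\subseteq E^c,\label{slab}\\
|x_N-y_N|\le\nu\big(\eps\,r(Y)+|X-Y|\big)\quad\text{for all }X,Y\in\partial E.\label{osc}
\end{gather}

Let~$T_t$ be the flow on~$\R^N\cup\{\infty\}$ of the conformal field
$$
V(Z):=\frac{r(Z)^2}2\,e-z_NZ.
$$
It consists of M\"obius maps, and has source~$-e$ and sink~$e$. The pole of~$T_t$ is~$P:=-\coth(t/2)e$. The conformal factor~$\lambda_t$ of~$T_t$ is a multiple of~$|\cdot-P|^{-2}$ and satisfies~$\partial_t\log\lambda_t(Z)=-(T_tZ)_N$. Moreover, $|V|\le r^2/2$ and, along the flow,
\begin{equation}\label{flow}
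\dot q=\frac r2\Big(1-q^2-\frac{2q^2}{r^2}\Big)\ge\frac r8\quad\text{and}\quad|\dot r|\le\frac{r^2}4\qquad\text{where }|q|\le\frac12.
\end{equation}
So an orbit meets~$\{|q|\le2\nu\}$ in a single arc. On this arc~$r$ varies at most by a factor~$C$, and the arc is traversed in a time at most~$C\nu/r$.

The sets~$A:=\overline E\cup\{\infty\}$ and~$B:=\overline{E^c}\cup\{\infty\}$ are compact, with~$e\notin A$ and~$-e\notin B$. Thus there is a largest time~$\tau$ at which~$T_\tau B$ meets~$A$. We have~$\tau>0$, since~$X_0$ lies on the forward orbit of~$Y_0=0$. By~\eqref{slab}, for~$t>0$ we have~$T_t\infty\notin A$ and~$\infty\notin T_tB$.

For~$t>\tau$, let~$X_t\in A$ and~$Y_t\in B$ minimize~$|X_t-T_tY_t|$. The minimum is positive and tends to~$0$ as~$t\searrow\tau$. Along a subsequence, $(X_t,Y_t)$ converges to a pair~$(X,Y)$ of finite points with~$X=T_\tau Y$. All these points lie on~$\partial E$. By minimality, $E$ has an exterior ball at~$X_t$ and an interior ball at~$Y_t$. Also, the M\"obius map~$S_t:=T_t+(X_t-T_tY_t)$ sends~$Y_t$ to~$X_t$ and satisfies~$u\circ S_t\le u$ almost everywhere. Indeed, this inequality holds everywhere if the translation is shortened slightly.

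Set~$R:=r(Y)$ and~$d:=\tau R$. By~\eqref{slab} and~\eqref{flow}, we have~$d\le C\nu$.
\smallskip

\emph{Step 2: an upper bound.} We show that
\begin{equation}\label{upper}
\int_{B_{R/4}(Y)}(u-u\circ T_\tau)K_Y\le C\sqrt N\,|\mathbb S^n|\,d\,R^{-\alpha}\eps^{-2}.
\end{equation}
Take~$t$ close to~$\tau$, and let~$\BB:=B_{R/4}(Y_t)$ and~$\lambda:=\lambda_t(Y_t)$. Then
$$
|S_tZ-Z|\le CdR\ \text{ in }\BB,\qquad|\log\lambda|\le Cd,\qquad|Y_t-P|\ge\frac2t-2\nu R\ge\frac Rd.
$$
The identity~$|S_tZ-X_t|^2=\lambda\,\lambda_t(Z)|Z-Y_t|^2$ gives
$$
\lambda^\alpha\,\PV\int_{S_t\BB}uK_{X_t}=\PV\int_\BB(u\circ S_t)\,WK_{Y_t},\qquad W(Z):=\Big(\frac{|Y_t-P|}{|Z-P|}\Big)^{N-\alpha}.
$$
The principal values agree because~$S_tB_\rho(Y_t)$ and~$B_{\lambda\rho}(X_t)$ differ by a subset of a shell of width~$O(\rho^2)$. By Lemma~\ref{touch}, $\lambda^\alpha H_\alpha[E](X_t)\le0\le H_\alpha[E](Y_t)$. Therefore
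$$
\int_\BB(u-u\circ S_t)K_{Y_t}\le\int_\BB|W-1|K_{Y_t}+\int_{\R^N}\big|\lambda^\alpha K_{X_t}\chi_{(S_t\BB)^c}-K_{Y_t}\chi_{\BB^c}\big|=:I_1+I_2.
$$

Write~$Z=Y_t+\rho\theta$ with~$\theta\in\mathbb S^n$, and let~$\theta_1$ be the component of~$\theta$ along~$Y_t-P$. Let~$\eta:=\rho/|Y_t-P|\le d\rho/R$. In~$\BB$ we have~$\sqrt N\eta\le1/4$, and so
$$
|W-1|=\big|(1+2\eta\theta_1+\eta^2)^{-\frac{N-\alpha}2}-1\big|\le C\sqrt N\,\eta\,e^{C\sqrt N|\theta_1|}.
$$
The mean of the last exponential over~$\mathbb S^n$ is bounded by an absolute constant. Hence~$I_1$ is bounded by the right-hand side of~\eqref{upper}.

As for~$I_2$, the ball~$S_t\BB$ lies between the balls centered at~$Y_t$ of radii~$R/4\pm CdR$. Using also that the mean of~$|\theta_1|$ is at most~$N^{-1/2}$, we obtain
\begin{align*}
I_2&\le C|X_t-Y_t|\int_{|Z|>R/8}|\partial_1K_0|+|\lambda^\alpha-1|\int_{|Z|>R/8}K_0+\int_{||Z|-R/4|\le CdR}K_0\\
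&\le C\sqrt N\,|\mathbb S^n|\,d\,R^{-\alpha}.
\end{align*}
Letting~$t\searrow\tau$, Fatou's lemma gives~\eqref{upper}. We also get that~$u-u\circ T_\tau\ge0$ almost everywhere.
\smallskip

\emph{Step 3: a lower bound.} Let~$b:=3c_0\eps=\sqrt N\nu\eps$. Consider the orbit of a point~$Z=Y+(h,0)$ with~$bR\le|h|\le2bR$. For times~$|s|\le C\nu/R$, which cover its whole passage through~$\{|q|\le\nu\}$, the orbit stays in~$B_{R/2}(Y)\cap\{|z_N|\le C\nu R\}$. In this region,
$$
V_N\ge\frac{R^2}{16},\qquad|V|\le2R^2,\qquad|V-V_Ne|\le C\nu R^2.
$$
If~$T_sZ\in\partial E$, then~\eqref{osc} gives~$R^2|s|/16\le\nu(\eps R+2bR+2R^2|s|)$, and thus
$$
|s|\le s_0:=C\nu\eps/R.
$$
The same argument for the orbit of~$Y$ shows that~$\tau\le s_0$. Consequently, $u(T_sZ)$ equals~$1$ for~$s<-s_0$ and~$-1$ for~$s>s_0$, and
$$
\int_{-2s_0}^{s_0}(u-u\circ T_\tau)(T_sZ)\,ds=2\tau.
$$

For~$|s|\le2s_0$, the point~$Z$ is displaced by at most~$CbR/\sqrt N$ vertically and~$CbR/N$ horizontally. So~$|T_sZ-Y|^2\le(1+C/N)|h|^2$. This gives~$T_sZ\in B_{R/4}(Y)$ and~$K_Y(T_sZ)\ge c|h|^{-N-\alpha}$. The map~$(h,s)\mapsto T_sZ$ is injective, and its Jacobian is
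$$
V_N(Z)\lambda_s(Z)^N\ge cR^2e^{-CN\nu^2}\ge cR^2.
$$
Hence the left-hand side of~\eqref{upper} is at least
$$
c\,\tau R^2\int_{bR\le|h|\le2bR}|h|^{-N-\alpha}\,dh\ge c\,|\mathbb S^{n-1}|\,d\,R^{-\alpha}b^{-1-\alpha}.
$$
Since~$|\mathbb S^{n-1}|\ge c\sqrt N|\mathbb S^n|$, we conclude that
$$
c\eps^2\le b^{1+\alpha}\le3c_0\eps^{2-\eps^2}\le Cc_0\eps^2.
$$
This is false for small~$c_0$, and~\eqref{cone} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If~$c$ is small, then~$\gamma<m_*$, by Proposition~\ref{slope}(i) or because~$m_*(1,\alpha)=1$. So Theorem~\ref{thmcat} rules out~\eqref{cat}. Let~$m:=c\eps/\sqrt n$. For~$X,Y\in\partial E$ we have~$|x_N-y_N|\le2m|Y|+m|X-Y|+C_0$. Thus~\eqref{star} holds if~$c\le c_0/3$, and Theorem~\ref{thmmob} applies.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{secB}

\noindent
In view of Theorem~\ref{thmcat}, only graph-type sets have to be considered. For~$n\ge2$, Theorem~\ref{thmB} follows from Proposition~\ref{slope}(ii) and Theorem~\ref{thmnear} below. For~$n=1$, it follows from Theorem~\ref{thmplane}.

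\subsection{Graph-type surfaces for~$\alpha$ close to~$1$}

The next result goes slightly beyond the slope~$m_*$.

\begin{theorem}\label{thmnear}
Let~$n\ge2$. There are~$C_\star,\eps_\star>0$, depending only on~$n$, such that the following holds for~$\eps<\eps_\star$. If~$E$ is an $\alpha$-stationary set satisfying~\eqref{graph} with
$$
(n-1)\gamma^2<\eps^2-C_\star\eps^4,
$$
then~$E$ is a half-space.
\end{theorem}

\begin{proof}
Define~$m\in(\gamma,\eps)$ by~$(n-1)m^2=\eps^2-C_\star\eps^4$. After shrinking~$E$, we have
\begin{equation}\label{fg}
|f(x)|,\ |g(x)|\le m|x|+\eps^3.
\end{equation}
Let~$L:=\Lambda\eps$, where~$\Lambda$ is a large dimensional constant fixed in Step~3. We take~$\eps$ small in terms of~$n$ and~$\Lambda$. Up to the end of Step~3, the constants~$c$ and~$C$ depend only on~$n$. No constant will depend on~$C_\star$.
\smallskip

\emph{Step 1: doubling the variables.} Define~$\psi$ on~$[0,+\infty)$ by
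$$
\psi(0)=0,\qquad\psi'(t)=L\min\big\{t/\eps^2,\ 1+(1-t)_+\big\}.
$$
Then~$L(t-\eps^2)\le\psi(t)\le2Lt$, and~$\psi''=-L$ in~$(2\eps^2,1)$. The function~$\widetilde\psi(z):=\psi(|z|)$ is of class~$C^{1,1}$, with~$|D^2\widetilde\psi(z)|\le2L/\max\{|z|,\eps^2\}$. For~$x,y\in\R^n$, we write
$$
z:=x-y,\qquad\xi:=\frac{x+y}2,\qquad r:=\sqrt{1+|\xi|^2},\qquad Q(x,y):=\frac{f(x)-g(y)}r-\psi\Big(\frac{|z|}r\Big).
$$
By~\eqref{fg},
\begin{equation}\label{Qb}
Q\le4\eps-(L-\eps)\frac{|z|}r.
\end{equation}

Let~$c_1:=c_0/\sqrt N$. If~$\sup Q\le c_1\eps$, then~$f(x)-g(y)\le c_1\eps r+2L|z|$ everywhere. For small~$\eps$ this implies~\eqref{star}, and~$E$ is a half-space by Theorem~\ref{thmmob}. So we assume that~$\sup Q>c_1\eps$ and look for a contradiction.

For small~$\delta\in(0,\eps^3)$, the function~$Q-\delta\log r$ attains its maximum at a point~$(x_0,y_0)$ with~$\sigma:=Q(x_0,y_0)\in(c_1\eps,4\eps]$. We shrink~$E$ by the value of~$r$ at this point, which preserves~\eqref{fg}, and keep the same notation. We then have~$|\xi_0|\le1$ and
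\begin{equation}\label{Psi}
f(x)-g(y)\le\Psi(x,y):=r\Big(\sigma+\delta\log r+\psi\Big(\frac{|z|}r\Big)\Big),\qquad r=r(\xi):=\sqrt{1-|\xi_0|^2+|\xi|^2},
\end{equation}
with equality at~$(x_0,y_0)$. By~\eqref{Qb}, $t:=|z_0|\le8/\Lambda$.

In the region~$|x-x_0|,|y-y_0|\le1/4$ we have~$r\in[3/4,5/4]$ and~$|\nabla\Psi|\le CL$. Along a segment in this region with velocity~$(\dot\xi,\dot z)$, setting~$s:=|z|/r$ and~$\dot r:=\nabla r\cdot\dot\xi$, we compute
\begin{equation}\label{Hess}
\ddot\Psi=\big(\sigma+\delta+\delta\log r+\psi(s)-s\psi'(s)\big)D^2r[\dot\xi]+\frac{\delta\dot r^2}r+\frac1rD^2\widetilde\psi\Big(\frac zr\Big)\Big[\dot z-\frac{\dot r}rz\Big].
\end{equation}
Here the brackets denote the evaluation of a quadratic form. Note that~$0\le D^2r\le I/r$.
\smallskip

\emph{Step 2: the equation at the two points.} Let~$a_1:=\nabla_x\Psi(x_0,y_0)$, $a_2:=-\nabla_y\Psi(x_0,y_0)$, and~$S_i:=(I+a_i\otimes a_i)^{1/2}$. Then~$|a_i|\le CL$ and~$S_i=I+O(L^2)$. For~$k\in\R^n$, set
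\begin{align*}
v_1^0(k)&:=f(x_0+S_1^{-1}k)-f(x_0)-a_1\cdot S_1^{-1}k,\\
v_2^0(k)&:=g(y_0)-g(y_0+S_2^{-1}k)+a_2\cdot S_2^{-1}k.
\end{align*}
By~\eqref{Psi}, $v_1^0(k)+v_2^0(k')\le\mathcal R(k,k')$, where~$\mathcal R$ is the first order Taylor remainder of~$\Psi$ at~$(x_0,y_0)$ for the increment~$(S_1^{-1}k,S_2^{-1}k')$. Let~$\rho:=\max\{t,\eps^2\}$. For a dimensional~$C_1\ge1$,
$$
v_i^0(k)\le\frac{\varpi(k)}2,\qquad\text{where }\varpi(k):=C_1L\min\Big\{\frac{|k|^2}\rho,|k|\Big\}.
$$
This follows from~\eqref{Hess} for~$|k|\le\rho/4$, from the bound on~$\nabla\Psi$ for~$\rho/4\le|k|\le1/4$, and from~\eqref{fg} for~$|k|\ge1/4$. The truncations~$v_i:=\max\{v_i^0,-\varpi\}$ therefore satisfy~$|v_i|\le\varpi$ and
\begin{equation}\label{couple}
v_1(k)+v_2(k')\le\max\big\{\mathcal R(k,k'),-\varpi(k)/2\big\}\quad\text{whenever }|k|=|k'|.
\end{equation}

Let~$X:=(x_0,f(x_0))$ and~$Y:=(y_0,g(y_0))$. We have
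\begin{align*}
E&\subseteq F_1:=\big\{X+(h,s):s\le a_1\cdot h+v_1(S_1h)\big\},\\
E^c&\subseteq F_2:=\big\{Y+(h,s):s\ge a_2\cdot h-v_2(S_2h)\big\}.
\end{align*}
In particular, $E$ has an exterior ball at~$X$, and Lemma~\ref{touch} gives
$$
\int_{F_1\setminus E}K_X\le-\frac12H_\alpha[F_1](X)=\int_{\R^n}\int_0^{v_1(S_1h)}\frac{ds\,dh}{\big(|h|^2+(a_1\cdot h+s)^2\big)^{\frac{N+\alpha}2}}.
$$
The last integrand equals~$|S_1h|^{-N-\alpha}\big(1+O(L|s|/|h|)\big)$, and
$$
L\int_{\R^n}\varpi^2|k|^{-N-\alpha-1}\,dk\le CL^3\rho^{-\alpha}\le C\Lambda^3\eps.
$$
We change variables by~$k=S_1h$ and multiply by~$\det S_1\in[1,2]$. Arguing likewise at~$Y$ and adding up, we find that
\begin{equation}\label{key}
0\le\int_{F_1\setminus E}K_X+\int_{F_2\cap E}K_Y\le\int_{\R^n}\frac{v_1(k)+v_2(k)}{|k|^{N+\alpha}}\,dk+C\Lambda^3\eps.
\end{equation}
\smallskip

\emph{Step 3: the case~$t\ge\Lambda\eps^2$.} Let~$\hat z:=z_0/t$ and~$k':=k-2(k\cdot\hat z)\hat z$. For~$|k|\le t/8$, consider the segment that defines~$\mathcal R(k,k')$. On it, $s\in[t/2,2t]\subset(2\eps^2,1)$ and~$\psi(s)\le4Lt\le32\eps$. Also,
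$$
\dot z=2(k\cdot\hat z)\hat z+O(L^2|k|)\qquad\text{and}\qquad\frac z{|z|}=\hat z+O(L^2).
$$
Thus the component of~$\dot z-\dot rz/r$ along~$z$ is~$2k\cdot\hat z+O((t+L^2)|k|)$, and its orthogonal component is~$O(L^2|k|)$. By~\eqref{Hess},
$$
\ddot\Psi\le-L(k\cdot\hat z)^2+C\Big(\eps+L(t+L^2)^2+\frac{L^5}t\Big)|k|^2\le-L(k\cdot\hat z)^2+C\eps|k|^2.
$$
Hence, by~\eqref{couple},
$$
v_1(k)+v_2(k')\le-\frac L2(k\cdot\hat z)^2+C\eps|k|^2\quad\text{for }|k|\le t/8.
$$
For~$|k|>t/8$ we use~$v_i\le CL|k|$. The reflection~$k\mapsto k'$ leaves the integral of~$v_2$ in~\eqref{key} unchanged, and~$(t/8)^{1-\alpha}\in[1/2,1]$. We obtain
$$
0\le\frac{C\eps-cL}{\eps^2}+\frac{CL}t+C\Lambda^3\eps\le\frac{C-c\Lambda}\eps+C\Lambda^3\eps.
$$
We now fix~$\Lambda$ so large that this is impossible for small~$\eps$. From here on, the constants may depend on~$\Lambda$.
\smallskip

\emph{Step 4: the case~$t<\Lambda\eps^2$.} Let~$w:=f(x_0)-g(y_0)=\sigma+\psi(t)$. Then~$w=\sigma+O(\eps^3)$ and, by~\eqref{fg},
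\begin{equation}\label{wb}
c_1\eps\le w\le2m|\xi_0|+C\eps^3.
\end{equation}
We take~$k'=k$, with~$|k|\le1/4$. On the corresponding segment, $\dot\xi=k+O(\eps^2|k|)$, $\dot z=O(\eps^2|k|)$, and~$z=O(\eps^2)$. So~\eqref{Hess} and~\eqref{couple} give
\begin{equation}\label{diag}
v_1(k)+v_2(k)\le\frac w2D^2r(\xi_0)[k]+C\eps^3|k|^2+C\eps|k|^3\quad\text{for }|k|\le1/4.
\end{equation}

Next we bound from below the middle term of~\eqref{key}. Each point of~$F_1\cap F_2$ lies in~$F_1\setminus E$ or in~$F_2\cap E$. That term is therefore at least~$\int_{F_1\cap F_2}\kappa$, where~$\kappa:=\min\{K_X,K_Y\}$. Consider the half-spaces
$$
\Pi_1:=\{Z:(Z-X)\cdot(X-Y)\le0\},\qquad\Pi_2:=\{Z:(Z-Y)\cdot(X-Y)\ge0\}.
$$
As~$F_1\cup F_2=\Pi_1\cup\Pi_2=\R^N$, we have
$$
\int_{F_1\cap F_2}\kappa=\int_{\Pi_1\cap\Pi_2}\kappa+\sum_{i=1}^2\int_{\R^N}(\chi_{F_i}-\chi_{\Pi_i})\kappa.
$$
Since~$|z_0|\le C\eps w$, we have~$|X-Y|=w(1+O(\eps^2))$. By~\eqref{half},
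$$
\int_{\Pi_1\cap\Pi_2}\kappa=\frac{2c_\alpha}\alpha(2^\alpha-1)|X-Y|^{-\alpha}=2\omega_nw^{-\alpha}+O(\eps).
$$
Now, $\Pi_1=\{X+(h,s):s\le-z_0\cdot h/w\}$. So the points~$X+(h,s)$ of the symmetric difference of~$F_1$ and~$\Pi_1$ satisfy~$|s|\le C\eps|h|$. At such points,
$$
\kappa=(1+O(\eps))J(h),\qquad\text{where }J(h):=(|h|^2+w^2)^{-\frac{N+\alpha}2}.
$$
The function~$J$ is even and~$\int|h|J\le C/\eps$. Hence
\begin{align*}
\int_{\R^N}(\chi_{F_1}-\chi_{\Pi_1})\kappa&=\int_{\R^n}\Big(\Big(a_1+\frac{z_0}w\Big)\cdot h+v_1(S_1h)\Big)J(h)\,dh+O(\eps)\\
&=\int_{\R^n}v_1J+O(\eps).
\end{align*}
The same holds with the index~$2$. Inequality~\eqref{key} thus implies that
$$
2\omega_nw^{-\alpha}\le\int_{\R^n}\big(v_1(k)+v_2(k)\big)\big(|k|^{-N-\alpha}-J(k)\big)\,dk+C\eps.
$$

The kernel here is non-negative and at most~$\min\{1,Cw^2/|k|^2\}|k|^{-N-\alpha}$. By~\eqref{diag} and~$|v_i|\le\varpi$, we have~$v_1+v_2\le C\eps|k|^2$ in all of~$\R^n$. The region~$|k|>w$ therefore contributes at most~$C\eps$. In the region~$|k|\le w$ we use~\eqref{diag}, whose right-hand side is non-negative. We arrive at
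$$
2\omega_nw^{-\alpha}\le\frac{\omega_nw^{2-\alpha}}{2\eps^2}\Delta r(\xi_0)+C\eps.
$$
Note that~$\Delta r(\xi_0)=n-|\xi_0|^2$ and~$w^\alpha\le C\eps$. Using~\eqref{wb}, together with~$|\xi_0|\le1$ and~$n\ge2$, we get
$$
4\eps^2\le4m^2|\xi_0|^2\big(n-|\xi_0|^2\big)+C\eps^4\le4(n-1)m^2+C\eps^4.
$$
This contradicts the definition of~$m$ if~$C_\star$ is large.
\end{proof}

\subsection{Graph-type curves in the plane}

When~$n=1$, one can slide by rotations, and no restriction on~$\alpha$ is needed.

\begin{theorem}\label{thmplane}
Let~$\alpha\in(0,1)$. If~$E\subseteq\R^2$ is an $\alpha$-stationary set satisfying~\eqref{graph} with~$\gamma<1$, then~$E$ is a half-plane.
\end{theorem}

We use two known results. The first is the flatness theorem~\cite[Theorem~6.1]{CRS10}, which is valid for viscosity solutions (see~\cite{CV20,M23}). It states that, if~$0\in\partial E$ and~$E$ differs from a half-space in~$B_1$ only within a sufficiently thin slab, then~$\partial E\cap B_{1/2}$ is a~$C^{1,\beta}$ graph, with bounds depending only on~$n$ and~$\alpha$.

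The second is the monotonicity formula~\cite[Lemma~6.2]{MSW19}. Let~$F\subseteq\R^2$ have locally finite fractional perimeter and vanishing first variation. Let~$U(Z,s)$ be the Caffarelli--Silvestre extension of~$u_F$, and set~$\Theta(R):=R^{\alpha-2}\int_{B_R^+}s^{1-\alpha}|\nabla U|^2$. Then
\begin{equation}\label{mono}
\Theta(R_2)-\Theta(R_1)=2\int_{B_{R_2}^+\setminus B_{R_1}^+}s^{1-\alpha}\frac{|(Z,s)\cdot\nabla U|^2}{|(Z,s)|^{4-\alpha}}\,dZ\,ds.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmplane}]
We identify~$\R^2$ with~$\mathbb C$ and assume that~$0\in\partial E$. There is~$a\in(0,\pi/4)$ such that, outside a ball, $\partial E$ lies in the sectors~$\Sigma_\pm:=\{|\arg(\pm Z)|\le a\}$. For~$r>0$ and~$\mu\in\R$, define
$$
k_\mu^+(r):=\min_{|\theta|\le2a}\frac{re^{2\mu\theta}}{|re^{\theta(i+\mu)}-1|^{2+\alpha}},\qquad k_\mu^-(r):=\max_{|\theta|\le2a}\frac{re^{2\mu\theta}}{|re^{\theta(i+\mu)}+1|^{2+\alpha}}.
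$$
We have~$k_0^\pm(r)=r(1+r^2\mp2r\cos2a)^{-1-\alpha/2}$, and~$\cos2a>0$. By Fatou's lemma and dominated convergence, there is~$\Lambda\ge1$ such that
\begin{equation}\label{kk}
\int_0^\infty(k_\mu^+-k_\mu^-)\,dr>0\quad\text{whenever }|\mu|\le1/\Lambda.
\end{equation}
\smallskip

\emph{Step 1: sliding along spirals.} Let~$\delta>0$. For~$X,Y$ in the same half-plane~$\{\pm\operatorname{Re}Z>0\}$, set
$$
\Phi(X,Y):=\pm\arg(X/Y)-\Lambda\sqrt{\delta^2+\log^2|X/Y|}.
$$
Let~$\tau$ be the upper limit of~$\Phi(X,Y)$ as~$|Y|\to\infty$, with~$X\in\overline E$ and~$Y\in\overline{E^c}$. We claim that~$\tau\le0$.

Suppose not. After a reflection, $\tau$ is realized in the right half-plane, along a sequence with~$|Y|=R_j\to\infty$. Let~$E_j:=E/R_j$. Let~$(X_j,Y_j)$ maximize~$\Phi(X,Y)-\log^2|Y|$ among the pairs of~$\overline{E_j}\times\overline{E_j^c}$ in the right half-plane with~$|\log|Y||\le1$. Up to a subsequence, $(X_j,Y_j)\to(X,Y)\in\Sigma_+\times\Sigma_+$, with~$|Y|=1$ and~$\Phi(X,Y)=\tau$. We may also assume that~$u_{E_j}$ converges weakly-$*$ in~$L^\infty$ to some~$u$. Since~$\tau>0$,
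$$
X/Y=e^{t(i+\mu)},\qquad\text{with }0<t\le2a,\quad|\mu|\le1/\Lambda,\quad\arg Y\in[-a,a-t].
$$

Let~$TZ:=(X/Y)Z$ and~$v:=u-u\circ T$. The set~$E_j$ has an exterior ball at~$X_j$ and an interior ball at~$Y_j$, with radii independent of~$j$. Passing to the limit in~\eqref{trunc} at both points, and changing variables by the similarity~$T$, we obtain
\begin{equation}\label{vneg}
\limsup_{\rho\searrow0}\int_{|Z-Y|>\rho}vK_Y\le0.
\end{equation}

Outside~$\Sigma_+\cup\Sigma_-$ we have~$u=-\operatorname{sgn}\operatorname{Im}Z$. Hence~$v$ is supported in the two disjoint sectors~$\Sigma'_\pm:=\{-a-t\le\arg(\pm Z)\le a\}$. We check that~$v\ge0$ in~$\Sigma'_+$. This is clear if~$Z$ or~$TZ$ lies outside~$\Sigma_+$. Otherwise, $\Phi(e^{i\eta}TZ,Z)=\tau+\eta$ for small~$\eta>0$. By the definition of~$\tau$, it follows that~$u_{E_j}(e^{i\eta}TZ)\le u_{E_j}(Z)$ for large~$j$, locally uniformly in~$Z\ne0$. We then let~$j\to\infty$ and~$\eta\searrow0$. In the same way, $v\le0$ in~$\Sigma'_-$.

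The sector~$\Sigma'_\pm$ is covered by the points~$Z=\pm re^{\theta(i+\mu)}Y$ with~$r>0$ and~$|\theta|\le2a$, and none of these points lies in~$\Sigma'_\mp$. In these coordinates, $dZ=re^{2\mu\theta}\,dr\,d\theta$ and~$T$ shifts~$\theta$ by~$t$. So~$\int_{-2a}^{2a}v\,d\theta=\pm2t$ for almost every~$r$. Therefore
$$
\int_{\R^2}vK_Y\ge2t\int_0^\infty(k_\mu^+-k_\mu^-)\,dr>0,
$$
by~\eqref{kk}. This contradicts~\eqref{vneg} and proves the claim.
\smallskip

\emph{Step 2: blow-downs.} Given~$R_j\to\infty$, we pass to a subsequence along which~$\overline E/R_j$ and~$\overline{E^c}/R_j$ converge locally in the Hausdorff sense. Step~1 holds for all~$\delta>0$. So the limits are the closures of an open set~$F$ and of its complement, where~$F$ is the region below the curve
\begin{equation}\label{curve}
\{0\}\cup\big\{\pm re^{i\theta_\pm(r)}:r>0\big\},\qquad\text{with }|\theta_\pm|\le a\text{ and }r|\theta_\pm'|\le\Lambda.
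\end{equation}
In particular, the fractional perimeter of~$F$ in~$B_R$ is at most~$CR^{2-\alpha}$ for all~$R>0$.

Suppose that~$F$ has an exterior ball at~$X$, and take a smaller ball inside it, tangent at~$X$. The points of~$\overline E/R_j$ closest to its center converge to~$X$. Thus~\eqref{trunc} passes to the limit and~$H_\alpha[F](X)\le0$. The same applies to~$F^c$.

We now show that the first variation~$\delta P(F;\zeta)$ of the fractional perimeter vanishes for all~$\zeta\in C_c^\infty(\R^2;\R^2)$. Near a point of~$\partial F\setminus\{0\}$, the set~$F$ is a Lipschitz subgraph with respect to an open set of directions~$e$. Let~$\zeta=\phi e$, with~$\phi\ge0$ supported near that point, and let~$G:=F+B_\eta$ for small~$\eta>0$. Near the support of~$\phi$, the set~$G$ is a semiconvex Lipschitz subgraph. It has an interior ball of radius~$\eta$ at every boundary point, and an exterior ball at almost every one. At the latter points~$G$ is touched from inside by a translate of~$F$, and so~$H_\alpha[G]\le0$.

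Replace the kernel by~$(|Z|^2+\rho^2)^{-1-\alpha/2}$. By the divergence theorem, the first variation of~$G$ is then the integral over~$\partial G$ of the regularized curvature times the normal component of~$\zeta$. The normal component is non-negative. The regularized curvature is bounded above uniformly in~$\rho$, thanks to the interior balls. Letting~$\rho\searrow0$, Fatou's lemma gives~$\delta P(G;\zeta)\le0$.

As~$\eta\searrow0$, we have~$\chi_G\to\chi_F$ in~$L^1_{\rm loc}$, with bounded perimeters near the support of~$\phi$. The convergence thus holds in~$W^{\alpha,1}$ there, and~$\delta P(F;\zeta)\le0$. The same argument for~$F^c$ and~$-\zeta$ gives the opposite inequality. By linearity, $\delta P(F;\zeta)=0$ whenever the support of~$\zeta$ avoids the origin. Finally, cutting off a general~$\zeta$ in~$B_\rho$ produces an error of at most~$C\rho^{-1}\rho^{2-\alpha}$, which tends to~$0$ with~$\rho$.
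\smallskip

\emph{Step 3: conclusion.} By Step~2, formula~\eqref{mono} applies to~$F$. The perimeter bound implies that~$\Theta$ is bounded, see~\cite[Lemma~2.10]{MSW19}. Hence the extension of any blow-down~$F_\infty$ of~$F$ has zero radial derivative, and~$F_\infty$ is a cone.

By a diagonal argument, $F_\infty$ is also a blow-down of~$E$. It is then a sector, by~\eqref{curve}, and its sides have zero nonlocal mean curvature. So~$F_\infty$ is a half-plane. The flatness theorem therefore applies to~$E/R_j$, for some sequence~$R_j\to\infty$. Scaling back, $\partial E\cap B_{R_j/2}$ is a graph whose derivative has~$C^\beta$ seminorm at most~$CR_j^{-\beta}$. Letting~$j\to\infty$, we see that~$\partial E$ is a line.
\end{proof}

\end{document}
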